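# Vanishing of homological Euler characteristics for lattices of every type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horozov proved that the homological Euler characteristics of finite-index subgroups of $GL_m(\mathcal O_k)$ and $SL_m(\mathcal O_k)$ vanish, for all coefficients, once $m$ exceeds an explicit bound. We determine exactly which adjoint simple groups over number fields, and which adjoint semisimple Lie groups without compact factors, have this vanishing property. In particular it holds for every irreducible lattice of fundamental rank at least $6$, torsion allowed, and $6$ is optimal. We also give a necessary and sufficient condition for each individual arithmetic group, and a determinant formula for $GL_m(\mathbb Z)$.

## 1. Introduction

Let $V$ be a finite-dimensional representation of a group $\Gamma$ over a field of characteristic zero, and put
$$\chi_h(\Gamma,V)=\sum_i(-1)^i\dim H^i(\Gamma,V).$$
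For a lattice acting on a symmetric space $X$, the number $\chi_h(\Gamma,\mathbb Q)$ is the ordinary Euler characteristic of the space $\Gamma\backslash X$.

Call $\Gamma$ **null** if $\chi_h(\Gamma,V)=0$ for every $V$. By Shapiro's lemma, finite-index subgroups of a null group are null.

The *fundamental rank* $\delta$ of a real reductive group is its absolute rank minus the rank of a maximal compact subgroup. We write $w_k$ for the number of roots of unity in a number field $k$.

### Previous results

By Harder's Gauss–Bonnet theorem [Ha], a torsion-free arithmetic lattice in a semisimple group is null exactly when $\delta>0$. This fails in the presence of torsion: $SL_3(\mathbb Z)$ has $\delta=1$ and $\chi_h(SL_3(\mathbb Z),\mathbb Q)=1$.

Horozov [Ho1, Theorems 0.1 and 0.2] proved that $GL_m(\mathcal O_k)$ and $SL_m(\mathcal O_k)$, for $m\ge2$, are null in these cases:

- $k=\mathbb Q$ and $m>10$;
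- $k$ is imaginary quadratic and $m>w_k$;
- $k$ is any other number field, except for $SL_2$ over totally real fields.

To my knowledge this is still the best vanishing theorem for non-uniform lattices with torsion; see its recent treatments in [Ho2] and [BD]. Later work computes $\chi_h$ in small rank: for $SL_3(\mathbb Z)$ [BHHM], for $Sp_4(\mathbb Z)$ [BHM], for $SL_4(\mathbb Z)$ and $GL_4(\mathbb Z)$ [BD], and for $\Gamma_1(m,p)$ with $m\le5$ [Ho2].

### New results

**Theorem A.** *Let $\mathbf G$ be an adjoint absolutely simple group over a number field $k$. Then $\mathbf G(k)$ has an arithmetic subgroup that is not null if and only if one of the following holds.*

0. *$\delta(\mathbf G(k\otimes\mathbb R))=0$.*
1. *$k$ is imaginary quadratic, $\mathbf G$ is split, and its Coxeter number is at most $w_k$. Apart from $A_1$, this means type $A_2,A_3,B_2$ over $\mathbb Q(i)$, or type $A_2,\dots,A_5,B_2,B_3,C_3,D_4,G_2$ over $\mathbb Q(\sqrt{-3})$.*
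2. *$k=\mathbb Q$ and $\mathbf G=PGL_m$ with $3\le m\le10$.*
3. *$k=\mathbb Q$ and $\mathbf G=PGL_m(D)$, where $D$ is a quaternion division algebra and $2\le m\le 2+\epsilon_4+2\epsilon_3$. Here $\epsilon_n=1$ if $\mathbb Q(\zeta_n)$ embeds in $D$, and $\epsilon_n=0$ otherwise.*
4. *$k=\mathbb Q$ and $\mathbf G$ is the adjoint group of $SO(f)$, where $f$ is a rational quadratic form of signature $(p,q)$, with $p,q$ odd and $p+q\ge6$.*
5. *$k=\mathbb Q$ and $\mathbf G$ is the inner form of $E_6$ attached to one of the two rational octonion algebras.*

**Theorem B.** *Let $\mathcal G\ne1$ be a connected semisimple Lie group with trivial centre and no compact factors. Call a simple real Lie algebra* admissible *if it has $\delta=0$ or is one of*
$$\mathfrak{so}(p,q)\ (pq\text{ odd}),\quad \mathfrak{sl}_m(\mathbb R)\ (m\le10),\quad \mathfrak{sl}_m(\mathbb H)\ (m\le5),\quad \mathfrak e_{6(6)},\quad \mathfrak e_{6(-26)},$$
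$$\mathfrak{sl}_m(\mathbb C)\ (m\le6),\quad \mathfrak{so}_5(\mathbb C),\quad\mathfrak{so}_7(\mathbb C),\quad\mathfrak{so}_8(\mathbb C),\quad\mathfrak{sp}_6(\mathbb C),\quad\mathfrak g_2(\mathbb C).$$

*(a) If some simple factor of $\mathcal G$ is not admissible, every lattice in $\mathcal G$ is null.*

*(b) If all simple factors are admissible, $|\chi_h(\Gamma,\mathbb Q)|$ is unbounded on some commensurability class of lattices in $\mathcal G$.*

*(c) Every irreducible lattice is null if $\delta(\mathcal G)\ge6$, or if $\delta(\mathcal G)>0$ and $\mathcal G$ is not simple. For $\delta=5$, the only irreducible commensurability class with a non-null member is, up to isomorphism, that of $PGL_6(\mathbb Z[\zeta_3])$.*

Both theorems rest on a criterion for individual groups. All reductive algebraic groups below are connected. For a reductive $\mathbb Q$-group $H$, let $A_H$ be its maximal $\mathbb Q$-split central torus, and put
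$$\delta(H)=\delta(H(\mathbb R)),\qquad d(H)=\delta(H)-\dim A_H .$$
Write $G_t$ for the identity component of the centralizer of $t$ in $G$. Call $t\in G(\mathbb Q)$ **cuspidal** if it has finite order and $d(G_t)=0$.

**Theorem C.** *Let $G$ be reductive over $\mathbb Q$ and let $\Gamma\subset G(\mathbb Q)$ be arithmetic. The following are equivalent.*

*(i) $\Gamma$ is null.*

*(ii) $\chi_h(\Gamma',\mathbb Q)=0$ for every finite-index subgroup $\Gamma'\subset\Gamma$.*

*(iii) $\Gamma$ contains no cuspidal element.*

*If these conditions fail, and $G\neq1$ is semisimple with no $\mathbb Q$-simple factor compact over $\mathbb R$, then the numbers $|\chi_h(\Gamma',\mathbb Q)|$ are unbounded.*

Horozov's theorems follow, in sharp form.

**Corollary D.** *Let $m\geq2$.*

*(a) $GL_m(\mathcal O_k)$ is non-null exactly when $k=\mathbb Q$ and $m\le10$, or $k$ is imaginary quadratic and $m\le w_k$.*

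*(b) $SL_m(\mathcal O_k)$ is non-null exactly when $k=\mathbb Q$ and $m\le10$, or $k$ is imaginary quadratic and $m\le w_k-1$, or $k$ is totally real and $m=2$.*

Thus the bounds $4,6,2$ of [Ho1, Theorem 0.2(b)] drop to $3,5,1$. The last of these is implicit in [Ho1, Proposition 2.9].

Finally, we evaluate $\chi_h$ for $GL_m(\mathbb Z)$ for all $m$ and all highest weights, extending the cases $m\le4$ in [BHHM, BD]. For any even integer $n$, put $s(n)=\lfloor n/12\rfloor-1$ if $n\equiv2\pmod{12}$, and $s(n)=\lfloor n/12\rfloor$ otherwise. For $n\ge4$ this is the dimension of the space of level one cusp forms of weight $n$.

**Theorem E.** *Let $V_\lambda$ have highest weight $\lambda_1\ge\dots\ge\lambda_m$. Put $l_i=\lambda_i+m-i$ and $r=\lceil m/2\rceil$. Then $\chi_h(GL_m(\mathbb Z),V_\lambda)=0$ unless exactly $r$ of the $l_i$ are even.*

*In that case, reorder $(l_1,\dots,l_m)$ as $(a_1,b_1,\dots,a_r,b_r)$, with the $a_i$ odd, the $b_j$ even, and $a_1$ omitted if $m$ is odd. Let $\varepsilon$ be the sign of this permutation. Then*
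$$\chi_h(GL_m(\mathbb Z),V_\lambda)=\varepsilon\det\big(-s(a_i-b_j+1)\big)_{1\le i,j\le r},$$
*where for odd $m$ the first row is $(1,\dots,1)$.*

**Sources of the method.** Deducing vanishing from Brown's formula is Horozov's approach. Levi subgroups with $d=0$ are those occurring in the Lefschetz formulas of [Ar, GKM]. Preventing cancellation by passing to deep level goes back to work of Rohlfs and Speh; see [Ro]. For the control of signs of Euler characteristics by the finite places, compare [KKRS].

## 2. Tools

Both $\delta$ and $d$ are invariant under isogeny and additive in products. If $Z$ is the connected centre of $H$, then
$$d(H)=(\operatorname{rk}_{\mathbb R}Z-\operatorname{rk}_{\mathbb Q}Z)+\delta(H^{\rm ad}),\tag{1}$$
and both summands are nonnegative. Let $2q(H)$ be the dimension of the symmetric space of $H^{\rm ad}(\mathbb R)$, and let $\chi$ denote the orbifold Euler characteristic. We use the following known results.

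**(F1)** *An arithmetic subgroup $\Lambda\subset H(\mathbb Q)$ has $\chi(\Lambda)\neq0$ if and only if $d(H)=0$. Its sign is then $(-1)^{q(H)}$.*

For semisimple $H$, see [Ha] and [Se, §3]. In general, the unit theorem for tori shows that $\Lambda$ is commensurable with the product of $\mathbb Z^{d(Z)}$ and an arithmetic subgroup of the derived group.

**(F2)** ([Br]; [Ho1, Theorem 8.1].) *An arithmetic group $\Gamma$ has finitely many conjugacy classes $(t)$ of elements of finite order, and*
$$\chi_h(\Gamma,V)=\sum_{(t)}\chi(C_\Gamma(t))\operatorname{tr}(t\mid V).$$

The formula is often written with $\operatorname{tr}(t^{-1}\mid V)$, which gives the same sum.

**(F3)** (Kottwitz [Ko].) *To each isomorphism class of reductive groups $H$ over $\mathbb Q_p$ or $\mathbb R$ is attached a sign $e(H)$. It equals $1$ if $H$ is quasi-split. Over $\mathbb R$ it equals $(-1)^{q(H)-q(H^*)}$, where $H^*$ is the quasi-split inner form. For $H$ over $\mathbb Q$, one has $\prod_v e(H_{\mathbb Q_v})=1$.*

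Recall also that a reductive $\mathbb Q$-group is quasi-split at almost all primes [PR, Chapter 6].

**(F4)** *For a semisimple real group, the following are equivalent: $\delta=0$; the group is an inner form of a compact group; complex conjugation acts on its Dynkin diagram by the opposition involution $-w_0$.*

An element $t\in G(\mathbb Q)$ of finite order lies in a maximal torus. So $G_t$ is reductive, contains $t$, and has the same absolute rank as $G$.

**Lemma 1.** *Let $t\in G(\mathbb Q)$ have finite order.*

*(a) $\delta(G_t)\ge\delta(G)$, with equality if $t\in G(\mathbb R)^\circ$.*

*(b) If $t$ is cuspidal, some parabolic $\mathbb Q$-subgroup of $G$, possibly $G$ itself, has a Levi subgroup $M$ with $d(M)=0$.*

*Proof.* If $H\subset H'$ are reductive of equal absolute rank, then $\delta(H)\ge\delta(H')$, because compact tori of $H(\mathbb R)$ are compact tori of $H'(\mathbb R)$. This gives the inequality in (a).

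If $t\in G(\mathbb R)^\circ$, it lies in a maximal compact subgroup of $G(\mathbb R)^\circ$. That subgroup is connected, so $t$ lies in one of its maximal tori. This torus is contained in $G_t(\mathbb R)$, which gives equality.

For (b), let $M$ be the centralizer in $G$ of the split torus $A_{G_t}$. It is a Levi subgroup containing $G_t$, and
$$\dim A_M\ge\dim A_{G_t}=\delta(G_t)\ge\delta(M)\ge\dim A_M.\qquad\square$$

## 3. Proof of Theorem C

**Lemma 2.** *Let $H,H'$ be reductive $\mathbb Q$-groups with $d(H)=d(H')=0$, and let $S$ be a nonempty finite set of primes. Suppose that they are isomorphic over $\mathbb Q_p$ for $p\in S$, and that both are quasi-split over $\mathbb Q_p$ for $p\notin S$. Then $q(H)\equiv q(H')\pmod2$.*

*Proof.* By (1) we may pass to the adjoint groups, which have $\delta=0$. They have the same root system, since $S\neq\emptyset$. By (F4), over $\mathbb R$ they are inner forms of the same compact group, so they have the same quasi-split inner form.

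Their Kottwitz signs agree at every prime. By the product formula the signs also agree over $\mathbb R$, and (F3) gives the claim. $\square$

The implication (i)⇒(ii) is Shapiro's lemma.

The group $C_\Gamma(t)$ contains an arithmetic subgroup of $G_t$ with finite index. By (F1), $\chi(C_\Gamma(t))\ne0$ exactly when $t$ is cuspidal. So (F2) gives (iii)⇒(i).

Suppose now that $\Gamma$ contains a cuspidal element $t$. We show that (ii) fails.

**Step 1: separating signs.** Let $t=t_1,\dots,t_N$ represent the cuspidal conjugacy classes of $\Gamma$. Choose a nonempty finite set $S$ of primes outside which every $G_{t_j}$ is quasi-split.

Embed $G$ in some $GL_n$ so that $\Gamma\subset GL_n(\mathbb Z)$. Let $F_r$ be the image of $\Gamma$ modulo $(\prod_{p\in S}p)^r$. Then $\overline\Gamma=\varprojlim F_r$ is the closure of $\Gamma$ in $\prod_{p\in S}G(\mathbb Q_p)$.

If the images of $t_j$ and $t$ are conjugate in every $F_r$, then by compactness $t_j$ and $t$ are conjugate in $\overline\Gamma$. There are only finitely many $j$. Hence, for all large $r$, conjugacy of the images $\bar t_j$ and $\bar t$ in $F_r$ implies that $G_{t_j}\cong G_t$ over $\mathbb Q_p$ for every $p\in S$. By Lemma 2 and (F1),
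$$\bar t_j\sim\bar t\ \text{ in }F_r\quad\Longrightarrow\quad\chi(C_\Gamma(t_j))\,\chi(C_\Gamma(t))>0.\tag{2}$$

**Step 2: a nonzero Lefschetz number.** Fix such an $r$. Write $F=F_r$ and $\Gamma_0=\ker(\Gamma\to F)$. For $x\in F$ put
$$L(x)=\sum_i(-1)^i\operatorname{tr}\big(x\mid H^i(\Gamma_0,\mathbb Q)\big).$$
If $W$ is a complex representation of $F$, then $H^i(\Gamma,W)=(H^i(\Gamma_0,\mathbb Q)\otimes W)^F$. Comparison with (F2) gives
$$\frac1{|F|}\sum_{x\in F}L(x)\psi(x)=\sum_j\chi(C_\Gamma(t_j))\,\psi(\bar t_j)$$
for every character $\psi$ of $F$, and hence for every class function.

Take for $\psi$ the indicator function of the class of $\bar t$. By (2),
$$|L(\bar t)|=|C_F(\bar t)|\sum_{\bar t_j\sim\bar t}|\chi(C_\Gamma(t_j))|\ \ge\ |C_F(\bar t)|\,|\chi(C_\Gamma(t))|>0.\tag{3}$$

**Step 3: passing to subgroups.** Let $o$ be the order of $\bar t$. For $u\mid o$, let $\Gamma_u\subset\Gamma$ be the preimage of the subgroup $E_u\subset\langle\bar t\rangle$ of order $u$. Then
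$$u\,\chi_h(\Gamma_u,\mathbb Q)=\sum_{x\in E_u}L(x).$$
Since $L$ is a virtual rational character, it is constant on the generators of $\langle\bar t\rangle$. Möbius inversion gives
$$\varphi(o)L(\bar t)=\sum_{u\mid o}\mu(o/u)\,u\,\chi_h(\Gamma_u,\mathbb Q).\tag{4}$$
So some $\chi_h(\Gamma_u,\mathbb Q)$ is nonzero, and (ii) fails.

**Step 4: unboundedness.** Assume the additional hypothesis on $G$, and let $\widetilde G$ be its simply connected cover. By strong approximation [PR, Theorem 7.12], arithmetic subgroups of $\widetilde G$ have open closure in $\prod_{p\in S}\widetilde G(\mathbb Q_p)$. Isogenies are open on $p$-adic points, so $\overline\Gamma$ is open in $\prod_{p\in S}G(\mathbb Q_p)$.

Since $\dim G_t>0$, the centralizer of $t$ in $\overline\Gamma$ is infinite. Therefore $|C_{F_r}(\bar t)|\to\infty$ as $r\to\infty$. As $o$ divides the order of $t$, (3) and (4) give unboundedness. $\square$

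## 4. Proof of Theorem A

Put $G=R_{k/\mathbb Q}\mathbf G$. An element of finite order in $G(\mathbb Q)$ preserves a lattice in a faithful representation, so it lies in an arithmetic subgroup. By Theorem C, we must decide whether $G(\mathbb Q)$ contains a cuspidal element.

If $\delta(G)=0$, the identity is cuspidal. **Assume from now on that $\delta(G)>0$.**

Isogenies induce isogenies of connected centralizers, so we may construct cuspidal elements in a covering group of $G$. *Every cuspidal element constructed below lies in $G(\mathbb R)^\circ$.* This will be used in §5.

### 4.1. Fields other than $\mathbb Q$

Let $\mathbf H$ be reductive over $k$, with maximal $k$-split central torus $\mathbf A$. Let $r_k$ be the number of archimedean places of $k$. The group $\mathbf H$ is isogenous to $\mathbf A\times\mathbf H/\mathbf A$, and $\mathbf H/\mathbf A$ has no nontrivial $k$-characters. Hence
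$$d(R_{k/\mathbb Q}\mathbf H)=(r_k-1)\dim\mathbf A+\sum_{v\mid\infty}\delta\big((\mathbf H/\mathbf A)(k_v)\big).\tag{5}$$
A complex place contributes the rank of $\mathbf H/\mathbf A$ to the sum.

Suppose $r_k\ge2$ and $t$ is cuspidal. Applied to $\mathbf H=\mathbf G_t$, formula (5) gives $\mathbf A=1$ and $\delta(G_t)=0$. This contradicts Lemma 1(a).

Suppose $k$ is imaginary quadratic, and put $w=w_k$. By (5), an element $t$ of finite order is cuspidal exactly when $\mathbf G_t$ is a split maximal torus $\mathbf T$. In particular $\mathbf G$ must be split.

The torsion elements of $\mathbf T(k)$ are the elements $y(\zeta_w)$ with $y\in X_*(\mathbf T)$. Such an element has connected centralizer $\mathbf T$ exactly when
$$\langle\alpha,y\rangle\notin w\mathbb Z\quad\text{for every root }\alpha.\tag{6}$$

We now use the classical argument for regular elements of small order (cf. [Ks]). Condition (6) is preserved by the Weyl group and by translation by $w$ times a coroot. We may therefore move $y$ into the fundamental alcove dilated by $w$, and by (6) it lands in the interior. So $\langle\alpha,y\rangle\ge1$ for every simple root $\alpha$, and $\langle\theta,y\rangle\le w-1$ for the highest root $\theta$.

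The height of $\theta$ is $h-1$, where $h$ is the Coxeter number. Hence $h\le w$.

Conversely, if $h\le w$, the sum of the fundamental coweights satisfies (6). It is a cocharacter because $\mathbf G$ is adjoint. This gives case 1.

### 4.2. A diagram obstruction over $\mathbb Q$

From now on $k=\mathbb Q$. The Galois group acts on the Dynkin diagram $\Delta$ by the $*$-action [Ti]. Let $c$ denote the action of complex conjugation.

By (F4), $c$ differs from the opposition involution. So $\Delta$ has a nontrivial automorphism, and its type is $A_n$ ($n\ge2$), $D_n$ ($n\geq4$) or $E_6$. In types $A_n$ and $E_6$ we must have $c=1$. In type $D_4$ we must have $c\ne1$.

A Levi subgroup $M$ of a parabolic $\mathbb Q$-subgroup corresponds to a Galois-stable subset $J\subset\Delta$ containing the diagram of the anisotropic kernel. The diagram of $M$ is $J$. The character group of its connected centre, tensored with $\mathbb Q$, is the permutation module on $\Delta\setminus J$. By (1) and (F4), $d(M)=0$ means that:

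- (α) every Galois orbit in $\Delta\setminus J$ is a single $\langle c\rangle$-orbit;
- (β) $c$ acts on $J$ by the opposition involution of $J$.

By Lemma 1(b), a cuspidal element can exist only if some such $J$ satisfies (α) and (β). This excludes the following groups.

*Outer type $A_n$ with $n\ne3$.* Here $c=1$. By (α), $J$ omits at most the middle node. So $J$ has a component $A_j$ with $j\ge2$, contradicting (β).

*Triality forms of $D_4$.* By (α), $J$ contains the three outer nodes. Thus $J$ has type $3A_1$ or $D_4$, and its opposition involution is trivial. But $c$ acts nontrivially on $J$, contradicting (β).

*Type $E_6$, apart from case 5.* Here $c=1$. Let $J_0$ be the set of four nodes moved by the diagram automorphism. Any $J\supset J_0$ has type $2A_2$, $2A_2+A_1$, $A_5$ or $E_6$, and so violates (β). For outer forms, (α) forces $J\supset J_0$.

For inner forms, Tits's table [Ti] shows that the anisotropic kernel has diagram $\Delta$, $J_0$, $D_4$ or $\emptyset$. The first two possibilities again force $J\supset J_0$. The last two are the groups attached to a division octonion algebra and to the split octonion algebra, respectively.

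It remains to treat inner type $A$, the non-triality forms of type $D_n$ with $n\ge3$ (which include outer $A_3$), and the octonion forms of $E_6$.

### 4.3. Inner type $A$

Let $G=PGL_m(D)$, where $D$ is a central division algebra of degree $b$ over $\mathbb Q$. An element $t$ of finite order lifts to a semisimple $g\in GL_m(D)$ having a scalar power.

Let $f_j$ be the irreducible factors of the minimal polynomial of $g$ over $\mathbb Q$. Put $K_j=\mathbb Q[x]/(f_j)$, and let $D^m=\bigoplus W_j$ be the corresponding decomposition. The centralizer of $g$ in $M_m(D)$ is $\prod B_j$, where $B_j$ is central simple over $K_j$ of some degree $n_j$, and
$$n_j[K_j:\mathbb Q]=b\dim_DW_j .\tag{7}$$
Moreover
$$G_t=\Big(\prod_jR_{K_j/\mathbb Q}GL_1(B_j)\Big)\Big/\mathbb G_m.$$

We have $\delta(SL_n(\mathbb R))=\lfloor (n-1)/2\rfloor$ and $\delta(SL_n(\mathbb H))=\delta(SL_n(\mathbb C))=n-1$. By (5), $t$ is cuspidal exactly when, for each $j$,
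$$K_j=\mathbb Q\text{ and }n_j\le2,\qquad\text{or}\qquad K_j\text{ is imaginary quadratic and }n_j=1.\tag{8}$$

Assume (8). Then (7) gives $b\le2$. Since a power of $g$ is scalar, all roots $z$ of the $f_j$ have the same value of $\nu=z\bar z$, and $\nu$ is rational. Scaling $g$ by a rational number, we may assume that $\nu$ is a squarefree positive integer.

Each $\zeta=z/\bar z$ is a root of unity of degree at most two. So the rational number $z+\bar z$ satisfies
$$(z+\bar z)^2=\nu(2+\zeta+\bar\zeta)\in\{0,\nu,2\nu,3\nu,4\nu\}.$$
This leaves the polynomials in the following table.

| $\nu$ | possible $f_j$ | bound on $m$ if $b=1$ | bound on $m$ if $b=2$ |
|---|---|---|---|
| $1$ | $x\pm1,\ x^2+1,\ x^2\pm x+1$ | $10$ | $2+\epsilon_4+2\epsilon_3$ |
| $2$ | $x^2+2,\ x^2\pm2x+2$ | $6$ | $1+2\epsilon_4$ |
| $3$ | $x^2+3,\ x^2\pm3x+3$ | $6$ | $3\epsilon_3$ |
| $>3$ | $x^2+\nu$ | $2$ | $1$ |

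For $b=1$, the bounds hold because each $W_j$ has dimension at most two. For $b=2$, each $W_j$ is a line, so $m$ is the number of the $f_j$ and each $K_j$ embeds in $D$. In both columns the first bound is the largest. This proves necessity in cases 2 and 3.

Conversely, let $T_n\in SL_2(\mathbb Z)$ have order $n$, for $n=3,4,6$.

- For $D=\mathbb Q$ and even $m\le10$, take $g$ block diagonal with $m/2$ distinct blocks among $I_2,-I_2,T_3,T_4,T_6$.
- For $D=\mathbb Q$ and odd $m\le9$, take the block $(1)$ and $(m-1)/2$ distinct blocks among $-I_2,T_3,T_4,T_6$.
- For quaternionic $D$, take $g$ diagonal with $m$ distinct entries among $1,-1,\zeta_4,\zeta_3,-\zeta_3$, using only those available in $D$.

These elements have finite order and reduced norm one, and they satisfy (8).

### 4.4. Orthogonal groups

A non-triality group of type $D_n$ over $\mathbb Q$, with $n\ge3$, is isogenous to a group $SO(W)$ [PR, §2.3]. Here $W$ is either a quadratic space of dimension $2n$, or a skew-hermitian space of dimension $n$ over a quaternion division algebra $D$.

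A definite $D$ gives the real form $\mathfrak{so}^*(2n)$, which has $\delta=0$. So in the skew-hermitian case $D$ is indefinite. In both cases, $\delta(G)>0$ means that the real form is $SO(p,q)$ with $p,q$ odd.

*Quadratic case.* The space $W$ is indefinite of dimension at least six, hence isotropic by Meyer's theorem. Write $W=U\perp W_0$ with $U$ a hyperbolic plane, and put $t=1_U\oplus(-1_{W_0})$.

The space $W_0$ has signature $(p-1,q-1)$, with both entries even. So $t\in SO(p,q)^\circ$, and its connected centralizer $\mathbb G_m\times SO(W_0)$ has $d=0$. This gives case 4.

*Skew-hermitian case.* Every Levi subgroup has the form
$$M=\prod_i GL_{m_i}(D)\times SO(W_0),$$
where $W$ is the orthogonal sum of $W_0$ and $a=\sum m_i$ hyperbolic planes over $D$. Each such plane has real signature $(2,2)$. Hence $SO(W_0)$ has real form $SO(p-2a,q-2a)$, with both entries odd. In particular $W_0\neq0$ and $\delta(SO(W_0))=1$.

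The group $SO(W_0)$ has no nontrivial $\mathbb Q$-split central torus. Indeed, it is semisimple if $\dim_DW_0\ge2$, and it lies in the anisotropic group $SL_1(D)$ if $\dim_DW_0=1$. Thus $d(M)\ge1$ for every $M$. By Lemma 1(b) there is no cuspidal element.

### 4.5. The octonion forms of $E_6$

Let $C$ be the split or the definite octonion algebra over $\mathbb Q$, with norm $n$ and trace $\operatorname{tr}$. We recall the standard description of the associated group [SV].

The simply connected group $\widetilde G$ is the stabilizer of the cubic form
$$\xi_1\xi_2\xi_3-\sum_i\xi_i\,n(x_i)+\operatorname{tr}\big(x_1(x_2x_3)\big)$$
on $\mathbb Q^3\oplus C^3$. Its real form is $E_{6(6)}$ or $E_{6(-26)}$, respectively. It contains two commuting subgroups:

- the group $L\cong\mathrm{Spin}(n)$ of triples in $SO(n)^3$ preserving $\operatorname{tr}(x_1(x_2x_3))$;
- the split torus $A=\{(s_1,s_2,s_3):s_1s_2s_3=1\}$, acting by $\xi_i\mapsto s_i^{-2}\xi_i$ and $x_i\mapsto s_ix_i$.

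If $C_i$ denotes the $i$-th copy of $C$, then as $L$-modules
$$\operatorname{Lie}\widetilde G=\operatorname{Lie}A\oplus\operatorname{Lie}L\oplus(C_1\oplus C_2\oplus C_3)^{\oplus2}.\tag{9}$$

The algebra $C$ contains $M_2(\mathbb Q)$ or the Hamilton quaternions. So it contains an element $u$ of norm one with $u^2+u+1=0$. Define
$$t(x_1,x_2,x_3)=(-\bar ux_1\bar u,\ -ux_2,\ x_3u).$$
Each component is, up to sign, an isometry whose cube is the identity. So each has determinant one, and $t^6=1$.

The Moufang identity gives $(ux_2)(x_3u)=uyu$, where $y=x_2x_3$. Let $\langle x,y\rangle=\operatorname{tr}(x\bar y)$ be the bilinear form of $n$. Then
$$\operatorname{tr}\big((\bar ux_1\bar u)(uyu)\big)=\langle\bar ux_1\bar u,\ \bar u\bar y\bar u\rangle=\langle x_1,\bar y\rangle=\operatorname{tr}(x_1y).$$
Thus $t\in L(\mathbb Q)$.

On $C_1$ and $C_2$ we have $t^3=-1$, and on $C_3$ we have $t^2+t+1=0$. So $t$ fixes no nonzero vector in any $C_i$. By (9), $\widetilde G_t=A\cdot L_t$.

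The group $L(\mathbb R)$ is $\mathrm{Spin}(4,4)$ or $\mathrm{Spin}(8)$. It is connected and has $\delta=0$. Lemma 1(a) gives $\delta(L_t)=0$, so $d(\widetilde G_t)=d(A)+d(L_t)=0$. This gives case 5 and completes the proof of Theorem A. $\square$

## 5. Proofs of Theorem B and Corollary D

We use Margulis's arithmeticity theorem [Ma, Chapter IX], together with the fact that in an adjoint group the commensurator of an arithmetic subgroup consists of rational points [Bo2]. They give the following statement.

*If $\Gamma\subset\mathcal G$ is an irreducible lattice and $\mathcal G$ has real rank at least two, there is an adjoint absolutely simple group $\mathbf G$ over a number field $k$ such that $\mathcal G$ is $\mathbf G(k\otimes\mathbb R)^\circ$ modulo its compact factors, and $\Gamma$ is the isomorphic image of an arithmetic subgroup of $\mathbf G(k)$.*

The simple real Lie algebras arising in cases 1–5 of Theorem A are exactly the admissible ones with $\delta>0$. For $\mathfrak{sl}_m(\mathbb H)$, take $D$ to be the Hamilton quaternions, for which $\epsilon_3=\epsilon_4=1$.

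**Proof of Theorem B(a).** Let $\Gamma$ be a lattice. By the decomposition into irreducible lattices [Ra, Chapter V], we can write $\mathcal G=\mathcal G_1\times\mathcal G_2$, with $\mathcal G_2$ possibly trivial, so that:

- $\mathcal G_1$ contains a non-admissible factor;
- the projection $\Gamma_1$ of $\Gamma$ is an irreducible lattice in $\mathcal G_1$;
- the kernel $\Gamma_2$ of this projection is a lattice in $\mathcal G_2$.

Every simple Lie algebra of real rank one is admissible, so $\mathcal G_1$ has real rank at least two. Thus $\Gamma_1$ is arithmetic in a group $\mathbf G$ that is not listed in Theorem A. Hence $\Gamma_1$ is null.

The lattice $\Gamma_2$ has a finite-index subgroup with a finite classifying space, so $H^*(\Gamma_2,V)$ has finite total dimension. The Hochschild–Serre spectral sequence gives
$$\chi_h(\Gamma,V)=\sum_j(-1)^j\chi_h\big(\Gamma_1,H^j(\Gamma_2,V)\big)=0.$$

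**Proof of (b).** By the Künneth formula it suffices to treat simple $\mathcal G$.

If $\delta=0$, take a torsion-free cocompact lattice [Bo1]. Its Euler characteristic is nonzero by Gauss–Bonnet, and it has subgroups of arbitrarily large finite index.

If $\delta>0$, then $\mathcal G=G(\mathbb R)^\circ$ for a group from cases 1–5, and §4 provides a cuspidal element $t\in G(\mathbb Q)\cap\mathcal G$. Intersect an arithmetic group containing $t$ with $\mathcal G$, and apply the last assertion of Theorem C.

**Proof of (c).** Let $\Gamma$ be irreducible and non-null, with $\delta(\mathcal G)>0$. If the real rank is one, then $\mathcal G$ is simple and $\delta=1$.

Otherwise $\Gamma$ comes from one of cases 1–5. In these cases $\mathcal G$ is simple, and $\delta$ equals, respectively,
$$\operatorname{rank}\mathbf G\le5,\qquad\lfloor(m-1)/2\rfloor\le4,\qquad m-1\le4,\qquad1,\qquad2.$$
The value $5$ occurs only for $PGL_6$ over $\mathbb Q(\zeta_3)$. The lattice $PGL_6(\mathbb Z[\zeta_3])$ is non-null, because it contains the cuspidal element $\operatorname{diag}(1,\zeta_6,\dots,\zeta_6^5)$. $\square$

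**Proof of Corollary D.** Let $G$ be reductive with connected centre $Z$, and let $t'$ be the image of $t$ in $G^{\rm ad}$. Then $G_t$ is isogenous to $Z\times(G^{\rm ad})_{t'}$. So an element $t$ of finite order is cuspidal exactly when $d(Z)=0$ and $t'$ is cuspidal.

For $GL_m$ over $k$, the condition $d(Z)=0$ says that $k$ is $\mathbb Q$ or imaginary quadratic. Theorems A and C, with the integral matrices of §4.3, now settle both $GL_m$ and $SL_m$ for every $k$ that is not imaginary quadratic.

Let $k$ be imaginary quadratic and put $w=w_k$. By (5), the cuspidal elements are those with $m$ distinct eigenvalues, all roots of unity in $k$. Such an element exists in $GL_m(\mathcal O_k)$ exactly when $m\le w$.

For $SL_m$ the eigenvalues must also have product one. This is impossible for $m=w$, because $w$ is even and the product of all $w$-th roots of unity is $-1$. For $m<w$, choose $\lfloor m/2\rfloor$ of the $(w-2)/2$ pairs $\{\zeta,\zeta^{-1}\}$ with $\zeta\ne\pm1$, and add the eigenvalue $1$ if $m$ is odd. $\square$

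## 6. Proof of Theorem E

Horozov's formula [Ho1, Theorem 2.10] states that
$$\chi_h(GL_m(\mathbb Z),V_\lambda)=\sum_A|R(A)|\Big(\prod_{B}\kappa_B\Big)\operatorname{tr}(A\mid V_\lambda).$$
Here $A$ runs over the block diagonal $m\times m$ matrices having at most one block $B$ from each of the sets
$$\{(1),I_2\},\quad\{(-1),-I_2\},\quad\{T_3\},\quad\{T_4\},\quad\{T_6\},$$
taken in this order. The weights are
$$\kappa_{(\pm1)}=\tfrac12,\qquad\kappa_{\pm I_2}=-\tfrac1{24},\qquad\kappa_{T_3}=\kappa_{T_6}=\tfrac16,\qquad\kappa_{T_4}=\tfrac14.$$
Finally, $R(A)$ is the product of the differences $x_i-x_j$, for $i<j$, of eigenvalues lying in different blocks.

With this ordering $R(A)>0$. Indeed, a pair of blocks involving a $2\times2$ block contributes a product of squared absolute values, and the pair $(1),(-1)$ contributes $2$.

We work in the exterior algebra on the space of functions $\mathbb Z\to\mathbb C$, with
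$$(f_1\wedge\dots\wedge f_m)(l_1,\dots,l_m)=\det(f_j(l_i)).$$
Put $e_x(l)=x^l$. Weyl's character formula reads
$$\operatorname{tr}(A\mid V_\lambda)=\frac{(e_{x_1}\wedge\dots\wedge e_{x_m})(l_1,\dots,l_m)}{\prod_{i<j}(x_i-x_j)},$$
with a limit taken when eigenvalues coincide. For a $2\times2$ block $B$ with eigenvalues $x,y$, put
$$\omega_B=\kappa_B\,\frac{e_x\wedge e_y}{x-y},$$
again taking the limit if $x=y$.

The factor $R(A)$ cancels the part of Weyl's denominator that comes from different blocks. Hence $\chi_h(GL_m(\mathbb Z),V_\lambda)$ is the value at $(l_1,\dots,l_m)$ of the degree $m$ part of
$$\Omega=(1+\tfrac12e_1+\omega_{I_2})\wedge(1+\tfrac12e_{-1}+\omega_{-I_2})\wedge\bigwedge_{n=3,4,6}(1+\omega_{T_n}).$$

Each $\omega_B$ is decomposable, so its square is zero. Also $e_1\wedge\omega_{I_2}=e_{-1}\wedge\omega_{-I_2}=0$. Therefore
$$\Omega=(1+\eta)\wedge\exp\omega,\qquad\text{where}\quad\eta=\tfrac12(e_1+e_{-1}),\quad\omega=\tfrac14e_1\wedge e_{-1}+\sum_B\omega_B .$$
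For even $m$, the required value is thus the Pfaffian of $(\omega(l_i,l_j))$. For odd $m$, it is the Pfaffian of this matrix bordered by the first row $(0,\eta(l_1),\dots,\eta(l_m))$ and the corresponding column. Note that $\eta$ is the indicator function of the even integers.

With $n=a-b$, the definition of $\omega$ gives
$$\omega(a,b)=\frac{(-1)^b-(-1)^a}{4}-\frac{(1-(-1)^n)\,n}{24}+\frac{\sin(n\pi/2)}4+\frac{\sin(n\pi/3)+\sin(2n\pi/3)}{3\sqrt3}.$$
This vanishes when $n$ is even. For $a$ odd and $b$ even, its values at $n=1,3,5,7,9,11$ are $1,0,0,0,0,-1$, and it drops by one when $n$ increases by $12$. So $\omega(a,b)=-s(a-b+1)$ in that case.

Count the bordering index, if present, as odd. A nonzero term of the Pfaffian must then pair every odd index with an even one. So the Pfaffian vanishes unless exactly $r$ of the $l_i$ are even. In that case, in the order $(a_1,b_1,\dots,a_r,b_r)$, it equals the determinant in Theorem E. Reordering the indices multiplies it by $\varepsilon$. $\square$

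**Remark.** As a function of the even integer $b$, each row of the determinant lies in a fixed five-dimensional space, spanned by $b$ and the functions of period $4$ or $6$. So the determinant vanishes for $r>5$, which recovers the bound $m\le10$.
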